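# Existence of the Ramsey Steady State when Households Face Uninsurable Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that the stationary optimality conditions of the Ramsey planner in the Aiyagari economy have an interior solution. With logarithmic utility and isoelastic labor supply, such a Ramsey steady state exists for every discount factor, Frisch elasticity and bounded persistent-transitory productivity process, provided that public spending is chosen by the planner or is not too large. With risk aversion above one, the planner's tangency condition has a solution at every level of spending, and sufficient conditions are given for the associated shadow price to be positive. The proof obtains the long-run effects of tax reforms in closed form as the interest rate approaches the discount rate.

Keywords: Ramsey taxation, Incomplete markets, Borrowing constraints, Immiseration

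JEL Classification: D52, E21, E62, H21.

## 1. Introduction

How capital and labor should be taxed in the long run is a classic question in public finance. For economies with uninsurable earnings risk and borrowing constraints, the benchmark answer is due to Aiyagari (1995). If the Ramsey plan settles at an interior steady state, then capital satisfies the modified golden rule and capital income is taxed. The existence of that steady state is an assumption of the argument.

Recent work has put the assumption in doubt. Chien and Wen (2024) argue that, for conventional values of the intertemporal elasticity of substitution, such a steady state is feasible but not optimal. Auclert, Cai, Rognlie and Straub (2024) evaluate the planner's stationary conditions numerically. They find no solution in many standard calibrations, and suggest that optimal policy leads instead to immiseration. It has remained open whether these conditions have an interior solution for a general earnings process.

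The main result of this paper is that they do under logarithmic utility, whenever public spending is either chosen optimally or lies below a positive threshold. No restriction is placed on patience, the Frisch elasticity, or the size and persistence of risk. When risk aversion exceeds one, the tangency condition between welfare and resources has an interior solution at every level of spending. For moderate spending, its shadow price is positive if risk aversion is close to one or the Frisch elasticity is small.

The argument compares the two ends of the set of steady states. When households hold almost no assets, the planner gains by promising a higher return, financed by labor taxes. When the return approaches the discount rate, this incentive is reversed. In that limit the earnings process enters only through a scale factor, and the reversal reduces to an inequality for the Gamma function.

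Two limits should be stated at the outset. First, a Ramsey steady state here means a solution of the stationary first order conditions. I do not prove that the optimal plan converges to it. Second, for risk aversion above one, I establish the sign of the shadow price only in the two cases just mentioned.

### 1.1. Contribution and relation to the literature

Straub and Werning (2020) showed that convergence assumptions can drive conclusions about long-run capital taxes. With incomplete markets, Açıkgöz (2013) and Açıkgöz, Hagedorn, Holter and Wang (2021) derive stationary equations for the planner's multipliers and solve them numerically, while Dyrda and Pedroni (2023) compute optimal transitions. Analytical existence conditions are available in simplified economies, such as the tractable models of Chien and Wen (2024) and Le Grand and Ragot (2025). To my knowledge, Proposition 1 is the first existence theorem for a general persistent earnings process and the full wealth distribution.

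I follow Auclert et al. (2024) in expressing optimality through the discounted effects of reforms announced far in advance. The household multipliers used to compute these effects are of the kind introduced in the papers above.

Several tools are also borrowed. The household problem is solved by a contraction in marginal utility, as in Li and Stachurski (2014). Stationarity rests on regeneration at the borrowing limit, as in Açıkgöz (2018) and Zhu (2020), and on coupling from the past (Propp and Wilson, 1996). The limit is computed from stationary test function identities, as in queueing theory (Braverman, Dai and Miyazawa, 2017), with the averaging device of Kushner (1984). The new steps are the bounds on the planner's multipliers, their explicit limit, and the resulting change of sign.

Section 2 describes the economy. Section 3 states the results, Section 4 applies them to immiseration, and Section 5 concludes. Appendix A proves existence, using a limit that is derived in Appendix B.

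## 2. Model Setup

### 2.1. Household Optimization

A unit mass of households solve

$$
\max\ \mathbb E_0\sum_{t\ge0}\beta^t\Big(u(c_t)-\frac{n_t^{1+1/\nu}}{1+1/\nu}\Big)
\quad\text{s.t.}\quad c_t+a_t=R_ta_{t-1}+w_te_tn_t,\quad a_t\ge0. \tag{1}
$$

Here $\beta\in(0,1)$, $u'(c)=c^{-1/\gamma}$ with $\gamma\in(0,1]$, and $\nu>0$. Relative risk aversion is $1/\gamma$ and the Frisch elasticity is $\nu$. The gross return $R_t>0$ and the wage $w_t>0$ are net of linear taxes. The following assumption is maintained throughout.

**Assumption 1.** The state $s_t$ is an irreducible finite Markov chain. Given the chain, the productivities $e_t$ are independent. The law of $e_t$ depends only on $s_t$, has a bounded density, and has compact support in $(0,\infty)$.

This covers any irreducible finite productivity chain multiplied by an arbitrarily small transitory shock with a bounded density.

Write $z_t=e_t^{1+\nu}$, $b_t=R_ta_{t-1}$, $\eta=\gamma+\nu$ and $\rho=1/\beta-1$. Let $\mu_t=u'(c_t)$, and let $y_t=w_te_tn_t$ denote earnings. The household's conditions are

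$$
c_t=\mu_t^{-\gamma},\qquad y_t=w_t^{1+\nu}z_t\mu_t^{\nu},\qquad
\mu_t\ge\beta R_{t+1}\mathbb E_t\mu_{t+1}, \tag{2}
$$

with equality in the last one if $a_t>0$. For constant prices with $\beta R<1$ there is a unique stationary allocation (Lemma 1). Expectations without dates refer to it.

### 2.2. Aggregation and the Planner

Let $C_t=\mathbb Ec_t$, $N_t=\mathbb E[e_tn_t]$ and $Y_t=\mathbb Ey_t$. The resource constraint is

$$
C_t+G_t+K_t=K_{t-1}+F(K_{t-1},N_t),
$$

where net output $F$ is concave, continuously differentiable and homogeneous of degree one. I assume that some $K^*>0$ satisfies $F_K(K^*,1)=\rho$ and $w^*:=F_N(K^*,1)>0$, and I write $F^*=F(K^*,1)$. The economy without capital is covered by setting $K^*=0$ and $F^*=w^*$. Public debt is $\mathbb Ea_t-K_t$, and the government budget follows from Walras' law.

The planner chooses after-tax prices and capital to maximize average lifetime utility $\mathcal V$. Spending is either an exogenous constant $G\ge0$ or, as in Aiyagari (1995), a choice that adds $\sum_t\beta^tU(G_t)$ to welfare. In the latter case $U'$ is positive, continuous and decreasing, with $U'(0+)=\infty$.

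Attach the multiplier $\beta^t\lambda$, with $\lambda>0$, to the resource constraint. The condition for capital is then the modified golden rule, $F_K=\rho$. Accordingly, a *steady state* is a triple $(R,w,G)$ with $\beta R<1$, together with its stationary allocation, such that

$$
K=K^*N,\qquad C+G=F^*N. \tag{3}
$$

It is *interior* if $\mathbb Ea>0$. This excludes autarky, where the condition for the interest rate is vacuous. Since $R-1<\rho$, capital income is taxed in every steady state.

To first order, prices enter the Lagrangian through $\mathcal V+\lambda\mathcal R$, where $\mathcal R=\sum_t\beta^t(w^*N_t-C_t)$. Start from the stationary distribution, and announce at date $0$ a change in one price at date $T$. For $x\in\{w,R\}$ define

$$
\mathcal V_x=\lim_{T\to\infty}\beta^{-T}\frac{\partial\mathcal V}{\partial\log x_T},\qquad
\mathcal R_x=\lim_{T\to\infty}\beta^{-T}\frac{\partial\mathcal R}{\partial\log x_T}.
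$$

Lemma 3 shows that the derivatives and the limits exist.

**Definition 1.** A steady state is *critical* if, for some real $\ell$,

$$
\ell\,\mathcal V_w+\mathcal R_w=0,\qquad \ell\,\mathcal V_R+\mathcal R_R=0. \tag{4}
$$

It is a *Ramsey steady state* if, in addition, $\ell>0$ and, when spending is chosen, $U'(G)=1/\ell$. The shadow price of resources is then $\lambda=1/\ell$.

## 3. Ramsey Steady States and the Supply of Liquidity

The effects of both reforms can be summarized by one pair of household multipliers. Let $\theta=w/w^*$, which is one minus the labor tax, and put

$$
S=\frac{\gamma c+\nu y}{\mu},\qquad g=\frac{\theta\gamma c+\nu y}{\gamma c+\nu y}.
$$

By Lemma 2, there is a unique integrable stationary pair $(\varphi,q)$ such that

$$
\begin{gathered}
q_t=Rq_{t-1}+S_t(g_t-\varphi_t),\\
\varphi_t=\beta R\,\mathbb E_t\varphi_{t+1}\ \text{ if }a_t>0,\qquad q_t=0\ \text{ if }a_t=0.
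\end{gathered}\tag{5}
$$

The multiplier $\varphi$ belongs to the budget constraint and $q$ to the Euler equation. Define

$$
P_w=(1+\nu)\mathbb E[y\varphi]-\nu Y,\qquad P_c=(1-\gamma)\mathbb E[c\varphi]+\theta\gamma C.
$$

By Lemma 3, an interior steady state is critical if and only if

$$
\Delta:=\frac{P_w}{\mathbb E[\mu y]}-\frac{P_c}{\mathbb E[\mu c]}=0,
\qquad\text{in which case}\qquad \ell=\frac{P_c}{\theta\,\mathbb E[\mu c]}. \tag{6}
$$

When $\Delta>0$, a future wage cut releases more resources per unit of welfare than a future cut in the return. The planner then wants a higher labor tax and a higher return. Under logarithmic utility, (6) gives $\ell=C>0$.

### 3.1. Existence analysis

**Proposition 1 (Existence).**

1. *Let $\gamma=1$. If spending is chosen by the planner, an interior Ramsey steady state exists. There is also $\bar G>0$ such that one exists for every exogenous $G\in[0,\bar G)$.*
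2. *Let $\gamma<1$. For every exogenous $G\ge0$, an interior critical steady state exists.*
3. *Let $\gamma<1$. Holding the other primitives fixed, an interior Ramsey steady state exists (a) if $G<\bar G$ and $\gamma$ is sufficiently close to one, and (b) if $G<F^*\mathbb Ee$ and $\nu$ is sufficiently small.*

*Proof.* See Appendix A.4. ∎

The proof shows that $\Delta$ is continuous and changes sign. It is positive just above the interest rate at which households start to save. The next result gives the sign at the other end.

By homogeneity, the sign of $\Delta$ depends on prices only through $(R,\theta)$, so the wage can be normalized to one. Define

$$
\kappa=\frac1{\beta R}-1,\qquad Z_t=\mathbb E_t\sum_{j\ge0}\beta^jz_{t+j},\qquad
\xi_{t+1}=\frac{1-\beta}{\gamma}\big(Z_{t+1}-\mathbb E_tZ_{t+1}\big).
$$

Let $v^2=\mathbb E\xi^2$ and $\varepsilon=(2\kappa/v^2)^{1/(2\eta)}$. For $j<1+2\eta$, let

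$$
M_j=(2\eta)^{-j/(2\eta)}\,\frac{\Gamma\big(1+\frac{1-j}{2\eta}\big)}{\Gamma\big(1+\frac1{2\eta}\big)}. \tag{7}
$$

**Proposition 2 (Abundant liquidity).** *Let $w=1$, $R\uparrow1/\beta$ and $\theta\to0$. Then $(\mu/\varepsilon)^{-2\eta}/(2\eta)$ converges in law to a Gamma variable with shape $1+1/(2\eta)$ and unit scale, and*

$$
\varepsilon\Delta\ \longrightarrow\ \frac{\nu}{1+2\eta}\Big(2\gamma\frac{M_{-\gamma}}{M_{1-\gamma}}-(1+2\gamma)\frac{M_\nu}{M_{1+\nu}}\Big)<0. \tag{8}
$$

*Proof.* See Appendix B.3. ∎

Along steady states, feasibility forces $\theta\to0$ as $R\uparrow1/\beta$. Households then live mainly on interest, and marginal utility moves in small steps. Few households are constrained, but they still matter, because the constraint resets the multiplier $q$ to zero. Lemma 6 uses this reset to control the multipliers.

### 3.2. Scope of the result

Proposition 1 does not assert uniqueness or global optimality. It does imply that, in the economies covered by parts 1 and 3, the stationary first order conditions cannot rule out an interior steady state with the modified golden rule and a positive capital tax.

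In part 2, the critical steady state is a Ramsey steady state exactly when $P_c>0$. I do not know whether this always holds.

## 4. Application: Immiseration under Logarithmic Utility

When $\gamma=1$, steady state labor is a function $N(R)$ of the return alone, and consumption is $F^*N(R)-G$. Let $R_0$ be the return at which households start to save, and suppose that $G<F^*N(R_0)$. By Lemma 6, $N(R)\to0$ as $R\uparrow1/\beta$. For $G>0$, the branch of steady states that starts at $R_0$ therefore reaches zero consumption before $R$ reaches $1/\beta$.

On this branch $\Delta$ starts positive. Either it vanishes, which gives a Ramsey steady state, or it stays positive until consumption is zero. The second pattern is the one that suggests immiseration.

The proof of Proposition 1 shows that this pattern requires exogenous spending of at least $\bar G$. The planner's incentive to raise the return always reverses at a sufficiently high return. Existence can fail only if spending exhausts the economy's resources before that point.

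The region covered by Proposition 2 has $\theta=O(\sqrt\kappa)$, and hence labor taxes close to 100%. A numerical search over moderate taxes therefore cannot by itself establish non-existence.

## 5. Conclusion

The planner's incentive to supply liquidity changes sign between autarky and the discount rate, for every earnings process considered here. Under logarithmic utility this yields an interior Ramsey steady state when spending is chosen optimally or is not too large. Under higher risk aversion it yields a solution of the tangency condition at any level of spending. Convergence of optimal plans, and the general sign of the shadow price in the latter case, remain open.

## Appendix A. Proofs and Auxiliary Lemmas

This appendix treats, in order, the household problem, the multipliers, the sign of $\Delta$ near autarky, and Proposition 1.

Let $\iota=\nu(1-\gamma)/\eta$. Replacing $\mu$ by $w^{(1+\nu)/\eta}\mu$ turns the problem at wage $w$ into the problem at wage one. This divides $c,y,a,b$ by $w^{1-\iota}$, leaves $g$ and $\varphi$ unchanged, and preserves the signs of $\Delta$ and $P_c$. I therefore set $w=1$ and treat $\theta$ as a parameter, except in A.4.

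The shocks form a two-sided stationary sequence with $z\in[\underline z,\bar z]$. A *stationary process* is a fixed function of current and past shocks. The subscript $+$ denotes the next period. The letters $A$ and $\alpha$ denote positive constants that may change between occurrences. Put $\bar\mu=\underline z^{-1/\eta}$ and $\bar y=\bar z\bar\mu^\nu$.

### A.1. The household problem

**Lemma 1.** *Let $\beta R<1$.*

*(a) The optimal policies $a(b,s,z)$ and $\mu(b,s,z)\le\bar\mu$ are continuous, jointly with $(R,\gamma)$. The function $W(a,s)=\beta R\,\mathbb E[\mu(Ra,s_+,z_+)\mid s]$ is Lipschitz and differentiable in $a$. For every $(b,s)$ and almost every $z$, the derivative $k=-\partial\mu/\partial b$ exists, and*

$$
k=\begin{cases}1/S,&a=0,\\ L/(1+SL),&a>0,\end{cases}\qquad
L:=-W_a=\beta R^2\mathbb E_tk_+ .
$$

*Moreover, $J:=R\,\partial a/\partial b=R(1-Sk)\in[0,R]$.*

*(b) Let $\delta=(\beta R)^\gamma/R$, $x=b/c$ and $d=\mu^{1+\gamma}/k$. If $\delta<1$, then $x\le1/(1-\delta)$ and $\gamma\le d\le(\gamma+\nu\bar z\bar\mu^\eta)/(1-\delta)$, and*

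$$
x=1-z\mu^\eta+\delta\big(\mathbb E_tx_+^{1/\gamma}\big)^\gamma,\qquad
d=\gamma+\nu z\mu^\eta+\frac{\mathbf 1\{a>0\}}{\beta R^2\,\mathbb E_t[(\mu_+/\mu)^{1+\gamma}/d_+]}. \tag{A.1}
$$

*(c) There is a unique stationary allocation. Its wealth is bounded and has almost surely been zero at infinitely many past dates. The variables $a_t$, $\mu_t$ and $\mathbf 1\{a_t>0\}$ are continuous in probability in $(R,\gamma)$. For some $\vartheta<1$,*

$$
\mathbb E_0[J_1\cdots J_n]\le A\vartheta^n. \tag{A.2}
$$

*The constants in (a) and (c) are uniform for $(R,\gamma)$ in compact subsets of $(0,1/\beta)\times(0,1]$ and for $\nu$ in bounded sets.*

*Proof.* (a) For real $b$, let $m(b,z)$ be the unique $\mu>0$ with $\mu^{-\gamma}-z\mu^\nu=b$. It decreases in both arguments, and $m_b=-1/S$. Take any continuous $W$ that is nonincreasing in $a$ and has values in $[0,\bar\mu]$. Let $a(b,s,z)$ be the least $a\ge0$ with $m(b-a,z)\ge W(a,s)$, and set

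$$
\mu(b,s,z)=m(b-a,z)=\min_{\tilde a\ge0}\max\{m(b-\tilde a,z),W(\tilde a,s)\}.
$$

Choosing $\tilde a=b$ gives $\mu\le\bar\mu$. The formula also shows that $W\mapsto\beta R\,\mathbb E[\mu(Ra,s_+,z_+)\mid s]$ is a contraction of modulus $\beta R$ in the supremum norm. Its iterates from $W=0$ are jointly continuous in the parameters, and so is their limit. The resulting policy satisfies (2). By the wealth bound in (c) it satisfies transversality, so it is optimal by concavity.

Both $a$ and $b-a$ are nondecreasing in $b$, and $1/S\le\bar\mu^{1+\gamma}/\gamma$. Hence $\mu$ is Lipschitz in $b$, and $W$ is Lipschitz. Where $a>0$,

$$
z=\big(a-b+W(a,s)^{-\gamma}\big)W(a,s)^{-\nu},
$$

which is locally Lipschitz in $a$. Given $(b,s)$, the law of $a$ on $(0,\infty)$ therefore has a bounded density, uniformly for bounded $b$.

For the same reason, for almost every $z$, either $m(b,z)>W(0,s)$ or $a>0$ is a point of differentiability of $W$. Implicit differentiation gives the formulas for $k$ and $J$. Dominated convergence then gives differentiability of $W$ everywhere, with the stated $L$. This reasoning also applies to each iterate.

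(b) The budget constraint gives $x=1-z\mu^\eta+a\mu^\gamma$. If $a>0$, substitute $\mu_+=(x_+/(Ra))^{1/\gamma}$ in the Euler equation to obtain the first identity in (A.1). If $a=0$, it holds because $x_+=0$. The second identity restates (a).

By Jensen's inequality and the Euler equation, the last term in the formula for $d$ is at most $\delta\sup d_+$. Both upper bounds therefore hold for the iterates, by induction. They pass to the limit. For $d$, note that $\partial c/\partial b=\gamma/d$, and a lower bound on slopes is preserved under pointwise limits.

(c) If $\delta<1$, then $c\ge(1-\delta)b$. If $\delta\ge1$, this is trivial. In both cases

$$
b_+=R(b+y-c)\le(\beta R)^\gamma b+R\bar y.
$$

Thus some interval $[0,\bar b]$ is invariant and supports every stationary law. On it, $\mu\ge\underline\mu>0$.

Let $\tau$ be the first date $t\ge1$ with $a_t=0$. The process $(\beta R)^t\mu_t$, stopped at $\tau$, is a martingale. So from any initial state in this interval,

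$$
\underline\mu\le\bar\mu\big(\mathbb P(\tau\le n)+(\beta R)^n\big).
$$

The Markov property gives $\mathbb P(\tau>n)\le A\vartheta^n$. By monotonicity, all paths with the same shocks coincide once the highest one has reached the constraint. Starting them in the remote past yields the unique stationary process.

The stationary $a_0$ equals the value obtained by starting from zero at date $-n$, except with probability $A\vartheta^n$. This proves continuity in probability. For the indicator, use in addition that $m(b_0,z_0)=W(0,s_0)$ has probability zero.

Finally, $J_1\le R\,\mathbf 1\{a_1>0\}$. Given the history to date $0$ and $s_1$, the variable $a_1$ is independent of later shocks and has a bounded density on $(0,\bar b/R]$. Also, $J_2\cdots J_n$ is the derivative of the nondecreasing map $a_1\mapsto a_n$. By Fubini's theorem,

$$
\mathbb E_0[J_1\cdots J_n]\le A\max_{s_1}\mathbb E\big[a_n(\bar b/R)-a_n(0)\mid s_1\big]\le A\vartheta^n. \qquad∎
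$$

### A.2. Multipliers and long-run effects

**Lemma 2.** *System (5) has a unique integrable stationary solution. It is given by*

$$
\begin{gathered}
p_t=S_tk_tg_t+\beta J_t\mathbb E_tp_{t+1},\qquad q_t=J_tq_{t-1}+S_t(g_t-p_t),\\
\varphi_t=p_t+Rk_tq_{t-1}.
\end{gathered}\tag{A.3}
$$

*It satisfies $0\le p\le\|g\|_\infty$ and $\mathbb E|\varphi|\le A\|g\|_\infty$. The quantities $P_w$, $P_c$ and $\Delta$ are continuous in $(R,\gamma,\theta)$.*

*Proof.* The equation for $p$ is a contraction, since $\beta J\le\beta R$. The bounds on $p$ follow from $Sk+\beta J\le1$. By (A.2), backward iteration of the equation for $q$ converges geometrically in $L^1$.

The first equation of (5) is immediate. If $a_t=0$, then $J_t=0$ and $p_t=g_t$, so $q_t=0$. If $a_t>0$, use $k=L(1-Sk)$ and

$$
g_t-p_t=(1-S_tk_t)(g_t-\beta R\,\mathbb E_tp_{t+1}) \tag{A.4}
$$

to obtain

$$
\beta R\,\mathbb E_t\varphi_{t+1}=\beta R\,\mathbb E_tp_{t+1}+L_tq_t=\varphi_t. \tag{A.5}
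$$

For uniqueness, take a solution with $g=0$ and put $r_t=\varphi_t-Rk_tq_{t-1}$. Substitution gives $q_t=J_tq_{t-1}-S_tr_t$ and $r_t=\beta J_t\mathbb E_tr_{t+1}$. Hence $\mathbb E|r|\le\beta R\,\mathbb E|r|$, so $r=0$. Then $q=0$, because $J$ vanishes at some past date.

Now take a convergent sequence of parameters. Each term of the series for $q_0$ is uniformly bounded, and the tails are uniformly small in $L^1$. Thus $(\varphi_0,q_0)$ is uniformly integrable, and by the Dunford–Pettis theorem it is relatively weakly compact in $L^1$. The coefficients and indicators in (5) are bounded and converge in probability. Every weak limit therefore solves the limiting system. Uniqueness identifies the limit, so $\mathbb E[c\varphi]$ and $\mathbb E[y\varphi]$ converge. ∎

**Lemma 3.** *The limits in (4) exist and satisfy*

$$
\begin{aligned}
\mathcal V_w&=\mathbb E[\mu y],&\qquad (1-\beta)\mathcal V_R&=\rho\,\mathbb E[\mu a]=\mathbb E[\mu c]-\mathbb E[\mu y],\\
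\theta\mathcal R_w&=-P_w,& (1-\beta)\theta\mathcal R_R&=-(P_c-P_w).
\end{aligned}
$$

*Hence (6) characterizes interior critical steady states. Furthermore,*

$$
\frac{\mathbb E[\mu c]}{\rho}\,\Delta=\mathbb E[\mu q]-\mathbb E[a\varphi]+\mathbb E[\mu a]\frac{P_w}{\mathbb E[\mu y]}. \tag{A.6}
$$

*Proof.* After date $T$ the policy is the stationary one. Earlier policies are obtained by applying the construction of Lemma 1 backwards. By induction, each continuation function is locally Lipschitz in assets and the size of the reform, and jointly differentiable where the reform is zero. Indeed, the policy inherits these properties except at the single borderline value of $z$, and dominated convergence passes them to the preceding date.

Thus $a_t$ and $\mu_t$ are almost surely differentiable in the reform. Their Lipschitz constants are at most $A_T\max(1,R)^t$. Since $\beta R<1$, discounted sums can be differentiated term by term.

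Denote the derivatives by dots. Then $\dot a_{-1}=0$ and

$$
\begin{gathered}
\dot a_t=R\dot a_{t-1}+S_t\dot\mu_t+i_t,\\
\dot\mu_t=\beta R\,\mathbb E_t\dot\mu_{t+1}+j_t\ \text{ if }a_t>0,\qquad \dot a_t=0\ \text{ if }a_t=0.
\end{gathered}
$$

For the wage reform, $i_T=(1+\nu)y_T$. For the interest reform, $i_T=b_T$ and $j_{T-1}=\mu_{T-1}$. All other $i_t$ and $j_t$ are zero.

In the derivative of welfare, the terms in $\dot a$ cancel by the Euler equation. This leaves $\mathcal V_w=\mathbb E[\mu y]$ and $\mathcal V_R=\mathbb E[\mu b]=\mathbb E[\mu a]/\beta$.

The derivative of $\theta\mathcal R$ is $\sum_t\beta^t\mathbb E[S_tg_t\dot\mu_t]$, plus the direct effect $\beta^T\nu Y$ in the case of the wage. Substituting (5) and summing by parts gives

$$
\sum_{t\ge0}\beta^t\mathbb E[S_tg_t\dot\mu_t]
=\sum_{t\ge0}\beta^t\mathbb E[q_tj_t-\varphi_ti_t]-R\,\mathbb E[q_{-1}\dot\mu_0].
$$

To bound the last term, put $r_t=\dot\mu_t+Rk_t\dot a_{t-1}$. It vanishes for $t>T$ and satisfies

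$$
r_t=\beta J_t\mathbb E_tr_{t+1}-k_ti_t+(1-S_tk_t)j_t.
$$

By (A.2), $|\dot\mu_0|=|r_0|\le A(\beta\vartheta)^T$. The last term is therefore $o(\beta^T)$. Since $\mathbb E[\varphi b]=\mathbb E[a\varphi]/\beta$, we obtain

$$
\theta\mathcal R_w=-P_w,\qquad \beta\theta\mathcal R_R=\mathbb E[\mu q]-\mathbb E[a\varphi].
$$

Multiply the budget constraint by $\mu$ and by $\varphi$, and multiply the first equation of (5) by $\mu$. Stationarity gives

$$
\rho\,\mathbb E[\mu a]=\mathbb E[\mu(c-y)],\qquad
\rho\,\mathbb E[a\varphi]=\mathbb E[(c-y)\varphi],\qquad
\rho\,\mathbb E[\mu q]=\mathbb E[\mu S(\varphi-g)].
$$

The last two identities imply $\rho(\mathbb E[a\varphi]-\mathbb E[\mu q])=P_c-P_w$. All the claims follow. ∎

### A.3. Scarce liquidity

Let $\bar z_s$ be the top of the support of $z$ in state $s$. Define $R_0$ by

$$
\beta R_0\max_s\ \bar z_s^{1/\eta}\,\mathbb E[z_+^{-1/\eta}\mid s]=1.
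$$

**Lemma 4.** *We have $\beta R_0<1$, and $\mathbb Ea>0$ for $R\in(R_0,1/\beta)$. For $R$ just above $R_0$, we have $\Delta>0$, uniformly over bounded sets of $\theta>0$.*

*Proof.* If $\beta R_0\ge1$, then $\mathbb E[z_+^{-1/\eta}\mid s]\le\bar z_s^{-1/\eta}<\mathbb E[z^{-1/\eta}\mid s]$ for every $s$. This contradicts stationarity. If $a\equiv0$, then $\mu=z^{-1/\eta}$, which violates (2) when $R>R_0$.

At $R=R_0$, induction on the iterates shows that $a(0,s,z)=0$ for $z\le\bar z_s$. The constraint binds strictly for $z<\bar z_s$. Let $(R,b)\to(R_0,0)$. By continuity, uniformly in $z\le\bar z_s$, we have $a\to0$, $z\mu^\eta\to1$ and $\mathbb P_t(a_+>0)\to0$. Consequently

$$
S=\eta\mu^{-1-\gamma}+o(1),\qquad L=\frac{\beta R^2}{\eta}\mathbb E_t\mu_+^{1+\gamma}+o(1).
$$

Where $a>0$, Jensen's inequality gives $SL\ge R(\beta R)^{-\gamma}-o(1)\ge R$. So $J\le R/(1+R)$ in a fixed neighborhood of $(R_0,0)$, and there

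$$
b_+\le Ra(0,s,z)+\frac R{1+R}\,b.
$$

The first term tends to zero uniformly as $R\downarrow R_0$. Paths that start from zero thus stay in the neighborhood, and the stationary allocation has $\|a\|_\infty\to0$.

It follows that $g=g_0+o(1)$ and $p\le g_0+o(1)$, where $g_0=(\nu+\theta\gamma)/\eta\ge\nu/\eta$. Since $\beta R_0<1$, equations (A.3) and (A.4) give $q\ge\alpha\mathbf 1\{a>0\}$ and $\varphi\ge0$. In particular, $P_w\ge-\nu Y$. By (A.5), $\varphi\le Aq$ on $\{a>0\}$. The right side of (A.6) is therefore at least $(\alpha-A\|a\|_\infty)\mathbb Eq$, which is positive for $R$ near $R_0$. ∎

### A.4. Proof of Proposition 1

Let $C(R)$ and $Y(R)$ denote consumption and earnings at wage one. Condition (3) becomes

$$
wC(R)+Gw^{\iota}=F^*Y(R). \tag{A.7}
$$

Whatever the level of spending, it implies

$$
\theta\le\bar\theta(R):=\frac{F^*Y(R)}{w^*C(R)}.
$$

The function $\bar\theta$ is continuous. By Lemma 6(a) and Jensen's inequality, $\bar\theta=O(\varepsilon^\eta)=O(\sqrt\kappa)$ as $R\uparrow1/\beta$. Lemma 4 and Proposition 2 therefore give $R_0<R_1<R_2<1/\beta$, independent of $G$, such that for all $\theta\in(0,\bar\theta(R)]$,

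$$
\Delta>0\ \text{ if }R\in(R_0,R_1],\qquad \Delta<0\ \text{ if }R\in[R_2,1/\beta). \tag{A.8}
$$

Suppose that (A.7) has a positive solution that is continuous on $[R_1,R_2]$. Then Lemma 2 and the intermediate value theorem give an interior critical steady state.

*Part 1.* Here $\iota=0$ and $\ell=C>0$. For exogenous spending, the required solution exists whenever

$$
G<\bar G:=F^*\min_{R\in[R_0,R_2]}Y(R).
$$

For chosen spending, define $G(R)$ by $G+1/U'(G)=F^*Y(R)$. The solution is unique and continuous, and it gives $C=1/U'(G)>0$.

*Part 2.* Here $\iota>0$, so (A.7) has a unique positive solution for every $G\ge0$. It is continuous in $R$.

*Part 3(a).* Fix $R_1$, $R_2$ and $\bar G$ at their values for $\gamma=1$. For $G<\bar G$, the solution of (A.7) is continuous in $(R,\gamma)$ up to $\gamma=1$. At $\gamma=1$ we have $R_0<R_1$, strict opposite signs of $\Delta$ at $R_1$ and $R_2$, and $P_c>0$ on $[R_1,R_2]$. By continuity, these inequalities persist for $\gamma$ near one.

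*Part 3(b).* By the last paragraph of Appendix B, there is $R_3<1/\beta$ such that $\mathbb E[c\varphi]>0$ for all $R\in(R_3,1/\beta)$ and $\theta,\nu\in(0,1]$. After increasing $R_3$, we also have $\bar\theta\le1$ there. So $P_c>0$ in this range.

On the remaining range $[R_0,R_3]$, the bounds of Lemma 1 are uniform in $\nu\le1$, and $Y(R)\to\mathbb Ee$ uniformly as $\nu\to0$. Since $G<F^*\mathbb Ee$, equation (A.7) keeps $\theta$ bounded and bounded away from zero.

Now $g=\theta+O(\nu)$. With the constant $\theta$ in place of $g$, (A.3) gives $p\le\theta$, $q\ge0$ and $\varphi\ge0$. By linearity and Lemma 2, the remainder contributes $O(\nu)$ to $\varphi$ in $L^1$. Hence $P_c\ge\theta\gamma C-A\nu>0$ for small $\nu$. The critical steady state of part 2 is then a Ramsey steady state. ∎

## Appendix B. The Limit of Abundant Liquidity

This appendix uses only Lemmas 1 and 2. Fix $\beta$, $\gamma$ and the productivity process, and set $w=1$. Consider any sequence with $\kappa\to0$ and $\theta\in(0,1]$, along which $\nu>0$ converges, possibly to zero. In limits and in ranges of exponents, $\nu$, $\eta$ and $v$ denote their limiting values. All constants are uniform along the tail of the sequence. Put

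$$
h=\mu^\eta,\qquad X=\mu/\varepsilon,\qquad \tilde\nu=\nu+\theta(1+\gamma),\qquad \hat\varphi=\varphi/\tilde\nu.
$$

Then $h^2=2\kappa X^{2\eta}/v^2$. By Assumption 1, $\mathbb E_t\xi_+^2$ is a function of $s_t$ that is bounded away from zero.

### B.1. One-period expansions

**Lemma 5.** *(a) Almost surely,*

$$
\alpha\le\mu_+/\mu\le A,\qquad \operatorname{Var}_t(\mu_+/\mu)\ge\alpha h^2.
$$

*(b) On $\{a=0\}$, $|\hat\varphi_+|\le A$. On $\{a>0\}$, we have $\hat\varphi_+=\Lambda_+\hat\varphi+\zeta_+$, where*

$$
\alpha\le\Lambda_+\le A,\qquad |\zeta_+|\le A,\qquad \mathbb E_t\Lambda_+=1+\kappa,\qquad \mathbb E_t\zeta_+=0.
$$

*(c) For a sufficiently small fixed $\mu_*>0$, on $\{\mu\le\mu_*\}$ we have $a>0$ and, up to errors $O(h^2+\kappa)$,*

$$
\mu_+/\mu=1-h\xi_+,\qquad \Lambda_+=1-(1+\eta)h\xi_+,\qquad \zeta_+=h\xi_+.
$$

*Proof.* (a) We have $\delta=\beta+O(\kappa)$, so Lemma 1(b) applies. Let $\omega=1/(1-\delta)-x\ge0$. Since $\gamma\le1$, (A.1) and Jensen's inequality give

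$$
\omega\le zh+\delta\,\mathbb E_t\omega_+. \tag{B.1}
$$

Multiply by $c$ and use $\delta\,\mathbb E_t(\mu_+/\mu)^\gamma\le1/R$. This yields $\|c\omega\|_\infty\le\bar y+\|c\omega\|_\infty/R$. The norm is finite and $R\to1/\beta>1$, so $c\omega\le A$.

Hence $c=(1-\delta)b+O(1)$. The budget constraint then gives

$$
b_+=(\beta R)^\gamma b+O(1),\qquad c_+=(\beta R)^\gamma c+O(1).
$$

Consumption is at least $\bar\mu^{-\gamma}$, so $\mu_+/\mu$ is bounded above and away from zero. It also follows that $\mu_+/\mu=1+O(\mu^\gamma+\kappa)$, and that $a>0$ when $\mu$ is small.

Differentiating the policy gives $\partial\mu/\partial z=-k\mu^\nu$. Thus $\partial(\mu^{-\eta})/\partial z=\eta/d\ge\alpha$. Two independent draws $z_+,\tilde z_+$ given $s_+$ therefore produce marginal utilities with $|\mu_+-\tilde\mu_+|/\mu\ge\alpha h|z_+-\tilde z_+|$. This proves the variance bound.

(b) We have $0\le p\le\|g\|_\infty\le A\tilde\nu$. If $a=0$, then $\varphi_+=p_+$. If $a>0$, eliminate $q$ between $\varphi_+=p_++Rk_+q$ and $\mathbb E_t\varphi_+=(1+\kappa)\varphi$. The result is the stated recursion, with

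$$
\Lambda_+=(1+\kappa)\frac{k_+}{\mathbb E_tk_+},\qquad
\tilde\nu\zeta_+=p_+-\frac{k_+}{\mathbb E_tk_+}\mathbb E_tp_+. \tag{B.2}
$$

The bounds follow from (a) and $k=\mu^{1+\gamma}/d$.

(c) I use the following comparison repeatedly, with $j\in\{\eta,2\eta\}$. Let $\|\cdot\|_t$ denote the conditional essential supremum. If a stationary process $r$ satisfies $|r|\le A$ and

$$
|r|\le A(\mu^j+\kappa)+\tfrac{1+\beta}2\|r_+\|_t\quad\text{on }\{\mu\le\mu_*\}, \tag{B.3}
$$

then $r=O(\mu^j+\kappa)$. To see this, take $\mu_*$ and $\kappa$ so small that $\frac{1+\beta}2\max\{1,(\mu_+/\mu)^j\}\le\beta_1<1$ on that set. The finite number $D=\|r/(\mu^j+\kappa)\|_\infty$ then satisfies $D\le A+\beta_1D$. The expansions below are made on $\{\mu\le\mu_*\}$.

*Marginal utility.* By (B.1) and (B.3), $\omega=O(h+\kappa)$. Linearizing (A.1) gives

$$
\omega=zh+\beta\,\mathbb E_t\omega_++O(h^2+\kappa).
$$

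Since $b_+$ is known at $t$, the Euler equation implies

$$
\frac{\mu_+}{\mu}=(1+\kappa)\frac{x_+^{1/\gamma}}{\mathbb E_tx_+^{1/\gamma}}
=1-\frac{1-\beta}\gamma(\omega_+-\mathbb E_t\omega_+)+O(h^2+\kappa).
$$

In particular, $\mu_+/\mu=1+O(h+\kappa)$ and $h_+=h+O(h^2+\kappa)$. Because $Z=z+\beta\,\mathbb E_tZ_+$, comparison (B.3) gives $\omega=hZ+O(h^2+\kappa)$. The first expansion follows.

*The slope.* Let $d_0=\gamma/(1-\beta)$. By (A.1), $d=\gamma+\beta/\mathbb E_t[1/d_+]+O(h+\kappa)$. A harmonic mean lies between the extreme values, so (B.3) gives $d-d_0=O(h+\kappa)$. Linearizing (A.1) and using $\mathbb E_t\mu_+=(1+\kappa)\mu$, we obtain

$$
d-d_0=\nu zh+\beta\,\mathbb E_t(d_+-d_0)+O(h^2+\kappa).
$$

Hence $d=d_0+\nu hZ+O(h^2+\kappa)$, again by (B.3). Substituting $k_+=\mu_+^{1+\gamma}/d_+$ in (B.2) gives the second expansion.

*The intercept.* We have $Sk=1-\beta+O(h+\kappa)$ and $Sk(g-\theta)=(1-\theta)\nu zh/d$. By (A.3),

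$$
p-\theta=(1-\theta)\frac{\nu zh}{d}+\beta R(1-Sk)\,\mathbb E_t(p_+-\theta)+O(\theta\kappa).
$$

Divide by $\tilde\nu$ and apply (B.3), first with $j=\eta$ and then with $j=2\eta$. This gives

$$
p=\theta+(1-\theta)\nu hZ/d_0+O\big(\tilde\nu(h^2+\kappa)\big).
$$

Insert this in (B.2). Since $(1-\theta)\nu+\theta(1+\eta)=\tilde\nu$, the third expansion follows. ∎

### B.2. Moment bounds

**Lemma 6.** *Along the sequence, (a) $\mathbb EX^j$ is bounded for each $j<1+2\eta$, and (b) $\mathbb E[|\hat\varphi|X^j]$ is bounded for each $j\in(-1-2\eta,2\eta)$.*

*Proof.* For each member of the sequence, all these moments are finite by Lemmas 1 and 2.

(a) For $0<j<1$, strict concavity, the Euler inequality and Lemma 5(a) give

$$
\mathbb E_t(\mu_+/\mu)^j\le1+j\kappa-\alpha h^2.
$$

Multiply by $\mu^j$ and use stationarity. The result is $\mathbb EX^{j+2\eta}\le A\,\mathbb EX^j$. Hölder's inequality then bounds all moments of order in $[0,1+2\eta)$.

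For $j<0$ we have $\mathbb E_t(\mu_+/\mu)^j\le1-\alpha\kappa+Ah^2$. On $\{\mu\le\mu_*\}$ this follows from the Euler equation and Lemma 5(c). Elsewhere it holds because $h$ is bounded below. Hence $\mathbb EX^j\le A\,\mathbb EX^{j+2\eta}$, and iteration completes the proof.

(b) Let $\Phi=(1+\hat\varphi^2)^{1/2}$ and $B_j=\mathbb E[\Phi X^j]$.

*Step 1: constrained households.* On $\{\mu\le\mu_*\}$ we have $\hat\varphi_+-\hat\varphi=O((h+\kappa)\Phi)$. The second derivative of $\Phi$ in $\hat\varphi$ is $\Phi^{-3}$. For small $\mu_*$, Taylor's formula therefore gives

$$
\Phi_+=\Lambda_+\Phi-\frac{\Lambda_+-1}{\Phi}+\frac{\hat\varphi}{\Phi}\zeta_++O(h^2+\kappa). \tag{B.4}
$$

The two middle terms are $O(h+\kappa)$ and have conditional mean $O(\kappa)$.

On the rest of $\{a>0\}$ we have $\Phi_+=\Lambda_+\Phi+O(1)$, and on $\{a=0\}$ we have $\Phi_+\le A$. In both cases $h$ is bounded below. So everywhere

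$$
\mathbb E_t\Phi_+\le(1+\kappa)\Phi\,\mathbf 1\{a>0\}+A(h^2+\kappa).
$$

By (a), $\mathbb Eh^2=O(\kappa)$. Since $B_0\ge1$, stationarity yields $\mathbb E[\Phi;a=0]\le A\kappa B_0$.

*Step 2: households near the constraint.* On $\{\mu>\mu_*,\,a>0\}$, the variable $\mu_+$ is bounded, has conditional mean at least $\mu$, and has conditional variance bounded below. Hence $\mathbb P_t(\mu_+>\mu+\alpha_1)\ge\alpha_1$ for some fixed $\alpha_1>0$. On the same set, $\Phi_+\ge\max\{1,\Lambda_+\Phi-A\}\ge\alpha\Phi$.

Let $I_n=\mathbb E[\Phi;\,\mu>\mu_*+n\alpha_1]$. By stationarity,

$$
I_{n+1}\ge\alpha\big(I_n-\mathbb E[\Phi;a=0]\big).
$$

We have $I_n=0$ once $n\alpha_1\ge\bar\mu$. Backward induction and Step 1 give

$$
\mathbb E[\Phi;\,\mu>\mu_*]\le A\kappa B_0. \tag{B.5}
$$

This holds for every sufficiently small fixed $\mu_*$, with a constant that depends on it.

*Step 3: wealthy households.* Let $0<i<1+2\eta$. On $\{\mu\le\mu_*\}$, both $\mu_+/\mu$ and $\Lambda_+$ have conditional mean $1+\kappa$. Lemma 5(c) then gives

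$$
\mathbb E_t\Big[\Big(\frac{\mu_+}\mu\Big)^{-i}\Lambda_+\Big]
=1+(1-i)\kappa-\frac{i(1+2\eta-i)}2h^2\,\mathbb E_t\xi_+^2+O\big((h+\kappa)(h^2+\kappa)\big).
$$

By (B.4), $\mathbb E_t[(\mu_+/\mu)^{-i}\Phi_+]$ equals $\Phi$ times this expression, plus $O(h^2+\kappa)$. Choose $\mu_*$ so that the displayed remainder is a sufficiently small multiple of $h^2+\kappa$.

Now use stationarity of $\mu^{-i}\Phi$. Bound the contribution of $\{\mu>\mu_*\}$ by (B.5), multiply by $\varepsilon^i/\kappa$, and apply (a). We obtain

$$
\begin{aligned}
B_{-i}&\le A(1+\varepsilon^iB_0)&&\text{if }1<i<1+2\eta,\\
B_{2\eta-i}&\le A(1+B_{-i}+\varepsilon^iB_0)&&\text{if }0<i<1.
\end{aligned}
$$

Take $i_1\in(1,1+2\eta)$ and $i_2\in(0,\min\{1,2\eta\})$. Both $-i_2$ and $0$ lie strictly between $-i_1$ and $2\eta-i_2$. By Young's inequality, $B_{-i_2}+B_0$ is at most a constant times $B_{-i_1}$, plus an arbitrarily small multiple of $B_{2\eta-i_2}$.

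The second inequality therefore bounds $B_{2\eta-i_2}$ and $B_0$ by $A(1+B_{-i_1})$. The first then bounds $B_{-i_1}$, because $\varepsilon\to0$. Since $i_1$ can be close to $1+2\eta$ and $i_2$ close to zero, the claim follows. ∎

### B.3. Proof of Proposition 2

By Lemma 6, we can pass to a subsequence along which the law of $X$ converges to a probability measure $\pi$ on $(0,\infty)$. We can also assume that the signed measures $\mathbb E[\hat\varphi;X\in\cdot\,]$ converge to a finite signed measure $\varrho$. The moments in the open ranges of Lemma 6 converge as well. The limits are identified uniquely below, so the whole sequence converges.

*Averaging.* Let $\chi(s,z)$ be bounded with mean zero. Since the chain is finite and irreducible, $\chi_t=H_t-\mathbb E_tH_{t+1}$ for some bounded $H(s,z)$. For any integrable stationary $\Psi$,

$$
\mathbb E[\chi\Psi]=\mathbb E[H_+(\Psi_+-\Psi)].
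$$

Take $\Psi=f(X)$ or $\Psi=f(X)\hat\varphi$, with $f\in C_c^\infty(0,\infty)$. By Lemma 5(a), $\Psi_+-\Psi$ vanishes unless $X$ lies in a fixed compact set. There $h=O(\sqrt\kappa)$, so the right side is $O(\sqrt\kappa B_0)\to0$.

In these limits we may thus replace $z$ by $\mathbb Ez$, and $\mathbb E_t\xi_+^2$ by $v^2$. By truncation, the same holds when $f$ is a power in the ranges of Lemma 6.

*The law of marginal utility.* Let $f\in C_c^\infty(0,\infty)$, and apply stationarity to a primitive of $f$ evaluated at $X$. Expand to second order with Lemma 5(c), use $\mathbb E_tX_+=(1+\kappa)X$, and divide by $\kappa$. In the limit,

$$
\int\big(Xf+X^{2+2\eta}f'\big)\,d\pi=0. \tag{B.6}
$$

Thus $(X^{2+2\eta}\pi)'=X\pi$ in the sense of distributions, and $\pi$ has a density proportional to

$$
X^{-2-2\eta}\exp\big(-X^{-2\eta}/(2\eta)\big).
$$

This is the stated Gamma law. Its moments are given by (7), and they satisfy

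$$
M_j=(1-j)M_{j+2\eta},\qquad j<1. \tag{B.7}
$$

*The multiplier.* Apply stationarity to $f(X)\hat\varphi$ in the same way. We have $\mathbb E_t\hat\varphi_+=(1+\kappa)\hat\varphi$ and, on the relevant compact set,

$$
\hat\varphi_+-\hat\varphi=-h\xi_+\big((1+\eta)\hat\varphi-1\big)+O(\kappa\Phi).
$$

The errors in the expansion are $O(\kappa^{3/2}\Phi)$. In the limit,

$$
\int\big(Xf+X^{2+2\eta}f'\big)'\,d\varrho=2\int X^{1+2\eta}f'\,d\pi.
$$

Write $(1+\eta)\varrho=\pi+\psi$. Using (B.6) with $f'$ in place of $f$, this becomes

$$
\int\big(Xf+X^{2+2\eta}f'\big)'\,d\psi=-\int f\,d\pi.
$$

That is, $(X^{2+2\eta}\psi')'-X\psi'=-\pi$. Hence $\psi$ has a smooth density, and for some constant $D$,

$$
\psi'=\frac{X^{-1-2\eta}-D}{1+2\eta}\,\pi.
$$

The right side is integrable, so $\psi$ has limits at zero and infinity. Lemma 6 gives $\int(1+X^{-1})|\psi|\,dX<\infty$, so both limits vanish. Therefore $D=M_{-1-2\eta}$, and $\psi=O(X^{-1-2\eta})$ at infinity.

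For $0\le n<1+2\eta$, integration by parts gives

$$
n\int X^{n-1}\psi\,dX=\frac{M_nM_{-1-2\eta}-M_{n-1-2\eta}}{1+2\eta}.
$$

Using (B.7), we conclude that

$$
n\int X^{n-1}d\varrho=\frac2{1+2\eta}\big(M_nM_{-1}+(n-1)M_{n-1}\big). \tag{B.8}
$$

*The limit of $\Delta$.* Now fix $\nu>0$ and let $\theta\to0$, so that $\tilde\nu\to\nu$. Apply (B.8) with $n=1+\nu$ and $n=1-\gamma$:

$$
\begin{aligned}
\frac{\varepsilon P_w}{\mathbb E[\mu y]}&\to\frac\nu{1+2\eta}\Big(2M_{-1}-(1+2\gamma)\frac{M_\nu}{M_{1+\nu}}\Big),\\
\frac{\varepsilon P_c}{\mathbb E[\mu c]}&\to\frac\nu{1+2\eta}\Big(2M_{-1}-2\gamma\frac{M_{-\gamma}}{M_{1-\gamma}}\Big).
\end{aligned}
$$

Their difference is the limit in (8).

*Its sign.* Let $\Omega(x)=\Gamma(x+1)/\Gamma(x+\frac12)$. For $x>0$, the series for the digamma function gives

$$
(\log\Omega)'(x)=\sum_{n\ge0}\frac1{2(x+n+\frac12)(x+n+1)}
<\sum_{n\ge0}\frac1{2(x+n)(x+n+1)}=\frac1{2x}.
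$$

By (7) and $\eta=\gamma+\nu$,

$$
\frac{M_{-\gamma}\,M_{1+\nu}}{M_{1-\gamma}\,M_\nu}
=\frac{\Omega\big(\frac{1+\gamma}{2\eta}\big)}{\Omega\big(\frac{\gamma}{2\eta}\big)}
<\sqrt{1+\frac1\gamma}<1+\frac1{2\gamma}.
$$

The limit in (8) is therefore negative. ∎

It remains to prove the fact used in part 3(b) of Proposition 1. Formula (B.8) holds along every sequence allowed in this appendix. For $\gamma<1$ and $n=1-\gamma$, its right side is positive, because Chebyshev's covariance inequality gives $M_{1-\gamma}M_{-1}\ge M_{-\gamma}$. Thus $\mathbb E[c\varphi]>0$ eventually along every such sequence. By compactness, this inequality holds for all $R$ sufficiently close to $1/\beta$, uniformly in $\theta,\nu\in(0,1]$.
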